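\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\begin{document}
\title{A sharp bound for the Hilbert function of\\ quaternionic K\"ahler orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compact quaternionic K\"ahler orbifold of positive scalar
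curvature is either a quotient of $\HH P^n$, or its Hilbert function and its
quaternionic volume are at most those of the Grassmannian $\Gr_2(\C^{n+2})$.
Equality in one positive degree, or for the volume, characterizes the
Grassmannian. This gives bounds for the isometry group, for the degree of the
twistor space and for the volume of 3--Sasakian manifolds. The proof does not
use the LeBrun--Salamon conjecture, which is false for orbifolds.
\end{abstract}

\section{Introduction}

Let $M$ be a compact quaternionic K\"ahler manifold of dimension $4n$ and
positive scalar curvature. Its twistor space $Z$ is a Fano manifold with a
contact line bundle $L$. S.~Salamon \cite{Sa82} studied the polynomial
$P(r)=\chi(Z,L^r)$. Its value $P(1)$ is the dimension of the isometry group,
and its leading coefficient is a multiple of the quaternionic volume $v(M)$.
U.~Semmelmann and G.~Weingart \cite{SW04} proved by prolonging the twistor
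equation that
\begin{equation}\label{old}
 P(r)\;\le\;\binom{2n+1+2r}{2n+1}\quad (r\ge0),\qquad\qquad v(M)\;\le\;4^n ,
\end{equation}
with equality for $\HH P^n$.

Much more is now known for manifolds. The LeBrun--Salamon conjecture
\cite{LS94} states that $M$ is a Wolf space. It is proved for $n\le14$ in the
preprint \cite{DGLS26} and for all $n$ in the preprints \cite{Op26,HLW26}, see
also \cite{Fu26}. This reduces every question about $P(r)$ to an inspection of
a list. For orbifolds there is no such list: K.~Galicki and H.~B.~Lawson
\cite{GL88} found infinitely many non--symmetric examples in every dimension,
and many such examples are leaf spaces of smooth 3--Sasakian manifolds
\cite{BGM94}. The proof of (\ref{old}) carries over to orbifolds, and there
are related bounds for K\"ahler--Einstein Fano varieties of dimension $N$. These
varieties satisfy $c_1^N\le(N+1)^N$ by K.~Fujita \cite{Fj18} and Y.~Liu
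\cite{Li18}, who gains a factor $1/|G|$ in the presence of a quotient
singularity with group $G$. The corresponding inequality for the anticanonical
Hilbert function is due to K.~Lyu and K.~Zhang \cite{LZ26}. In the smooth case
C.~Li and M.~Miao \cite{LM25} found the second largest degree, which is $2N^N$.

We determine the optimal bound for all orbifolds that are not locally isometric
to the quaternionic projective space.

\begin{Theorem}\label{main}
 Let $M^{4n}$, $n\ge1$, be a compact quaternionic K\"ahler orbifold of positive
 scalar curvature which is not homothetic to a quotient of $\HH P^n$. Then for
 all integers $r\ge0$
 $$
  P(r)\;\le\;P_{\Gr_2(\C^{n+2})}(r)\;=\;\frac{n+2r+1}{n+1}\binom{n+r}{r}^2,
  \qquad\qquad v(M)\;\le\;\binom{2n+1}{n}.
 $$
 If equality holds in the first inequality for one $r\ge1$, or in the second
 inequality, then $M$ is homothetic to $\Gr_2(\C^{n+2})$.
\end{Theorem}

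The volume bound is smaller than the one in (\ref{old}) by a factor asymptotic
to $2/\sqrt{\pi n}$, whatever the local groups of $M$ are. The excluded
orbifolds are completely understood: for a finite group
$\Gamma\subset\Sp(n+1)/\{\pm1\}$ the quotient $\HH P^n/\Gamma$ has
$P(r)=\dim(\Sym^{2r}\C^{2n+2})^\Gamma$ and $v=4^n/|\Gamma|$.

Section~\ref{setup} fixes the notation. In Section~\ref{hessian} we show by a
maximum principle that the Hessian of the curvature quartic has rank at least
$n$ somewhere. There we also state the main local estimate, which confines the
leading exponents of sections of $L^r$ to a polytope, and list the applications.
Section~\ref{examples} counts the lattice points of this polytope and discusses
examples, and Section~\ref{leading} proves the local estimate. The last
Section~\ref{equality} contains a general extension lemma for adjoint line
bundles, which settles the case of equality.

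\section{The Hilbert Function of an Orbifold}\label{setup}

Orbifolds are connected and effective, and a point is called regular if its local
group is trivial. A quaternionic K\"ahler orbifold is a Riemannian orbifold with
a parallel quaternionic structure. For $n=1$ we require as usual that the metric
is Einstein and that the half of the Weyl tensor belonging to the quaternionic
structure vanishes. From now on $M^{4n}$ is compact with scalar curvature
$\kappa>0$. The local constructions of \cite{Sa82} commute with the local
groups and therefore apply to $M$, see \cite[Chapters 12 and 13]{BG08}.

Locally $TM\otimes\C=H\otimes E$, where $H$ and $E$ have ranks $2$ and $2n$.
Both bundles carry a parallel symplectic form $\sigma$ and a parallel
antilinear map $J$ with $J^2=-1$ and $|a|^2=\sigma(a,Ja)$. The metric is
$\sigma\otimes\sigma$ and complex conjugation is $J\otimes J$. For two vectors
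$a,b$ of $H$ or of $E$ let $ab$ be the endomorphism
$c\mapsto\sigma(a,c)b+\sigma(b,c)a$. With the convention
$R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ the curvature is \cite{Sa82,KSW99}
\begin{equation}\label{curv}
 R(h\otimes a,\,p\otimes b)\;=\;-\lambda\,\sigma(a,b)\;hp\otimes\id
 \;+\;\sigma(h,p)\;\id\otimes(W_{a,b}-\lambda\,ab),
 \qquad \lambda:=\frac{\kappa}{8n(n+2)} .
\end{equation}
Here $\sigma(W_{a,b}c,d)=W(a,b,c,d)$ for a section $W$ of $\Sym^4E^*$, the
\emph{curvature quartic}. We abbreviate $W(e):=W(e,e,e,e)$. The second Bianchi
identity for the vectors $h\otimes a$, $h\otimes b$, $p\otimes c$ shows that
\begin{equation}\label{bianchi}
 (\nabla_{h\otimes a}W)(b,c,d,e)\quad\text{is symmetric in }a,b,c,d,e .
\end{equation}
If $W$ vanishes identically, then $M$ is locally homothetic to $\HH P^n$ and
hence a global quotient of it \cite[Chapter 13]{Th80}. So the hypothesis of
Theorem~\ref{main} means $W\not\equiv0$.

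The twistor space $Z=\mathbb{P}(H)$ is a K\"ahler--Einstein orbifold of complex
dimension $2n+1$. Its $(0,1)$--vectors at $[h]$ are spanned by the horizontal
lifts of $h\otimes E$ and the $(0,1)$--vectors of the fibre. The orbifold line
bundle $L$ is positive, restricts to $\mathcal{O}(2)$ on the fibres and
satisfies $K_Z\cong L^{-n-1}$. By the theorems of Baily \cite{Ba57} the space
$Z$ is projective and the \emph{Hilbert function} of $M$ is
$$
 P(r)\;:=\;\chi(Z,L^r)\;=\;\dim H^0(Z,L^r),\qquad r\ge0 .
$$
In general this is only a quasi--polynomial. Define the quaternionic volume by
$v(M):=4^n\,\vol(M)/\vol(\HH P^n)$, where both metrics have the same scalar
curvature. As for manifolds \cite{SW04} we have $c_1(L)^{2n+1}=2v(M)$, and the
Riemann--Roch theorem of \cite{Ka79} gives
\begin{equation}\label{asymp}
 P(r)\;=\;\frac{2\,v(M)}{(2n+1)!}\;r^{2n+1}+O(r^{2n}).
\end{equation}

A holomorphic section of $L^r$ is the same as a section $\psi$ of $\Sym^{2r}H$
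which, regarded as a polynomial function on $H$, solves the \emph{twistor equation}
\begin{equation}\label{twistor}
 (\nabla_{h\otimes e}\psi)(h)\;=\;0\qquad\text{for all }h\in H,\ e\in E .
\end{equation}
This is the equation $D^+_u\psi=0$ of \cite{SW04}. For $r=1$ the derivative of a
solution lies in the summand $H\otimes E$ of $H\otimes E\otimes\Sym^2H$, and
$\psi\mapsto\nabla\psi$ identifies $H^0(Z,L)$ with the complexified space of
Killing fields \cite{Sa82,GL88}.

\section{The Hessian of the Curvature Quartic}\label{hessian}

Fix a point $x$. For $e\in E_x$ let $Q_e:=W(e,e,\cdot,\cdot)$, which is the
Hessian of the quartic up to a factor, and let $K_e$ be the radical of $Q_e$.
We write $\rho(x)$ for the maximal rank of $Q_e$. The first lemma is a classical
property of forms with degenerate Hessian, going back to Gordan and Noether
\cite{GN76}.

\begin{Lemma}\label{gn}
 For every $e\in E_x$ there is a subspace $K\subset K_e$ of dimension
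 $2n-\rho(x)$ such that $W(e,a,b,\cdot)=0$ for all $a,b\in K$.
\end{Lemma}

\begin{proof}
On the dense open set where $Q_e$ has rank $\rho(x)$ the spaces $K_e$ form a
holomorphic bundle. For a local section $a=a(e)$ of it, the derivative of
$W(e,e,a,\cdot)=0$ in a direction $y$ is
\begin{equation}\label{dker}
 Q_e(\partial_ya,\,\cdot\,)\;=\;-2\,W(e,y,a,\,\cdot\,).
\end{equation}
Inserting $b\in K_e$ proves the claim with $K=K_e$. For an arbitrary $e$ take a
limit of such subspaces in the Grassmannian.
\end{proof}

\begin{Lemma}\label{second}
 Let $h,p\in H_x$ with $\sigma(h,p)=1$ and put
 $T_{a,b}:=\nabla^2_{h\otimes a,\,p\otimes b}W-\nabla^2_{p\otimes a,\,h\otimes b}W$.
 For $e$ and $K$ as in Lemma~\ref{gn} and all $a,b\in K$:
 $$ T_{a,b}(e)\;=\;2\lambda\,\sigma(a,b)\,W(e). $$
\end{Lemma}

\begin{proof}
Let first $a,b,y\in E_x$ be arbitrary. By the Ricci identity and (\ref{curv})
the sum $T_{a,b}+T_{b,a}$ is obtained by letting $2(W_{a,b}-\lambda\,ab)$ act
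on $W$. For $b=y$ this gives
$$
 T_{a,y}(y)+T_{y,a}(y)\;=\;-8\,W\bigl(y,y,y,(W_{a,y}-\lambda\,ay)y\bigr)
 \;=\;8\lambda\,\sigma(a,y)W(y)-8\,\sigma(W_{y,y}y,W_{y,y}a).
$$
In particular $T_{y,y}(y)=0$. By (\ref{bianchi}) the expression
$T_{a,b}(c_1,\dots,c_4)$ is symmetric in $b,c_1,\dots,c_4$, so polarization
yields $T_{a,y}(y)+5\,T_{y,a}(y)=0$. Therefore
$$
 T_{a,y}(y)\;=\;10\lambda\,\sigma(a,y)W(y)-10\,\sigma(W_{y,y}y,W_{y,y}a).
$$
Differentiating at $y=e$ in the direction $b$ we find
\begin{align*}
 T_{a,b}(e)\;=\;{}&2\lambda\,\sigma(a,b)W(e)+8\lambda\,\sigma(a,e)W(e,e,e,b)\\
 &-6\,\sigma(W_{e,e}b,W_{e,e}a)-4\,\sigma(W_{e,e}e,W_{e,b}a).
\end{align*}
For $a,b\in K$ the last three terms vanish.
\end{proof}

Compactness enters the inequalities of Theorem~\ref{main} through the next
statement. Examining the curvature tensor at an extremal point is a classical
device, see for instance \cite{Be66}.

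\begin{Proposition}\label{rank}
 If $W\not\equiv0$, then $\rho(x)\ge n$ at some regular point $x$ of $M$.
\end{Proposition}

\begin{proof}
Choose $x\in M$ and a unit vector $e\in E_x$ for which $|W(e)|$ is maximal among
all points and unit vectors. We work in a uniformizing chart and multiply $e$ by
a phase so that $W(e)>0$. Extend $e$ by parallel transport along the geodesics
through $x$. Then $\mathrm{Re}\,W(e)$ has a maximum at $x$, so
$\mathrm{Re}\,(\nabla^2_{V,V}W)(e)\le0$ for all real tangent vectors $V$.

Suppose $\rho(x)<n$. The subspace $K$ of Lemma~\ref{gn} has dimension greater
than $n$ and therefore meets $JK$. So there is a unit vector $a\in K$ with
$b:=Ja\in K$. Take a unit vector $h\in H_x$ and $p:=Jh$. The vectors
$$
 X=h\otimes a,\qquad \bar X=p\otimes b,\qquad Y=h\otimes b,\qquad \bar Y=-p\otimes a
$$
are a unitary basis of the complexification of a real 4--plane. By
Lemma~\ref{second} the trace of $(\nabla^2W)(e)$ over this plane is
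$$
 \bigl(\nabla^2_{X,\bar X}W+\nabla^2_{\bar X,X}W+\nabla^2_{Y,\bar Y}W
 +\nabla^2_{\bar Y,Y}W\bigr)(e)
 \;=\;T_{a,b}(e)-T_{b,a}(e)\;=\;4\lambda\,W(e)\;>\;0 ,
$$
a contradiction. Hence $\rho(x)\ge n$. This condition is open and the regular
points are dense.
\end{proof}

Rank $n$ is exactly what is needed to make the Hessian non--degenerate on a
Lagrangian subspace.

\begin{Lemma}\label{lagr}
 If $\rho(x)\ge n$, there are a Lagrangian subspace $U\subset E_x$ and a vector
 $e\in U$ such that $Q_e$ is non--degenerate on $U$.
\end{Lemma}

\begin{proof}
We begin with linear algebra. Let $Q$ be a symmetric form on a symplectic space
of dimension $2d\ge2$ whose radical $K$ has dimension at most $d$. If
$Q(e,e)\neq0$, then
$$ V_e\;:=\;\{\,y\;:\;\sigma(e,y)=Q(e,y)=0\,\} $$
is symplectic of dimension $2d-2$. If $Q$ is non--degenerate on a Lagrangian
subspace $U_1$ of $V_e$, then it is non--degenerate on the Lagrangian subspace
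$\C e\oplus U_1$. Let $K'$ be the radical of $Q|_{V_e}$. If $\sigma(e,a)\ne0$
for some $a\in K$, the hyperplane $Q(e,\cdot)=0$ equals $V_e\oplus\C a$, so that
$\dim K'=\dim K-1$. If $K=0$, then $\dim K'\le\min(1,2d-2)$. Thus a generic $e$
has $\dim K'\le d-1$, and by induction $Q$ is non--degenerate on some Lagrangian
subspace.

It therefore suffices to find $e$ with $W(e)\ne0$ such that, for $Q=Q_e$, the
radical $K'$ has dimension at most $n-1$. Let $\Omega$ be the set of all $e$
with $W(e)\neq0$ for which $Q_e$ has maximal rank. We are done if
$\sigma(e,K_e)\ne0$ for some $e\in\Omega$. Otherwise there is, locally on
$\Omega$, a holomorphic vector $f=f(e)$ with $Q_e(f,\cdot)=\sigma(e,\cdot)$.
Then $V_e$ is the $Q_e$--orthogonal complement of $e$ and $f$, and
$Q_e(f,e)=0$. Consequently $K'=K_e$ if $Q_e(f,f)\ne0$, and $K'=K_e+\C f$ if
$Q_e(f,f)=0$. We show that $K'$ is isotropic for some $e$. Since $V_e$ is
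symplectic of dimension $2n-2$, this will finish the proof.

Let $a$ be a local section of $K_e$. Differentiating $\sigma(e,a)=0$ and using
(\ref{dker}) we get
\begin{equation}\label{iso}
 \sigma(y,a)\;=\;-Q_e(f,\partial_ya)\;=\;2\,W(e,y,a,f)\qquad\text{for all }y .
\end{equation}
By Lemma~\ref{gn} the right hand side vanishes for $y\in K_e$, so $K_e$ is
isotropic. It remains to treat the case that $Q_e(f,f)$ vanishes identically.
The derivatives of $Q_e(f,\cdot)=\sigma(e,\cdot)$ and $Q_e(f,f)=0$ in the
direction $a$ give
$$
 2W(e,a,f,f)+Q_e(\partial_af,f)=\sigma(a,f),\qquad
 W(e,a,f,f)+Q_e(\partial_af,f)=0 .
$$
Hence $W(e,a,f,f)=\sigma(a,f)$. Now (\ref{iso}) with $y=f$ reads
$\sigma(f,a)=2\sigma(a,f)$, so $\sigma(a,f)=0$ and $K_e+\C f$ is isotropic.
\end{proof}

We can now state the local estimate. Write the points of $\R^{2n+1}$ as
$(j,\alpha,\beta)$ with $\alpha,\beta\in\R^n$, and let $|\alpha|=\sum\alpha_i$.
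Let $\Delta$ be the polytope whose multiple $r\Delta$ consists of the points with
non--negative coordinates such that $m:=2r-|\alpha|-|\beta|$ satisfies
\begin{equation}\label{polytope}
 j\;\le\;m,\qquad\qquad
 \beta_1+\dots+\beta_i\;\le\;m+\alpha_1+\dots+\alpha_{i-1}\quad(1\le i\le n).
\end{equation}
We put $\Sigma_r:=r\Delta\cap\Z^{2n+1}$. With $\gamma_i:=\alpha_i+\beta_i$ we
order $\N^{2n+1}$ by comparing the sequences
\begin{equation}\label{order}
 \bigl(\,|\alpha|+3|\beta|,\;\;|\alpha|+|\beta|,\;\;-\gamma_1,\dots,-\gamma_n,
 \;\;-\beta_n,\dots,-\beta_1,\;\;j\,\bigr)
\end{equation}
lexicographically. This is a well--ordering compatible with addition. For a
non--zero power series in variables $\tau,z_1,\dots,z_n,w_1,\dots,w_n$ let
$\nu$ be the smallest exponent $(j,\alpha,\beta)$ of a monomial
$\tau^jz^\alpha w^\beta$ occurring in it. The map $\nu$ is additive on products
and vanishes on units. So in given coordinates it is also defined for sections
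of line bundles.

\begin{Proposition}\label{local}
 Let $x$ be a regular point with $\rho(x)\ge n$. There are holomorphic
 coordinates $(\tau,z,w)$ centred at a point of $Z$ over $x$ such that
 $\nu(\psi)\in\Sigma_r$ for all $r\ge0$ and all non--zero $\psi\in H^0(Z,L^r)$.
 If $\nabla\psi$ vanishes at $x$, then $\nu(\psi)$ has $|\alpha|+|\beta|\ne1$.
\end{Proposition}

The proof occupies Section~\ref{leading}. By Gaussian elimination, the dimension
of a finite dimensional space of power series is the number of values of $\nu$
on it. This is the principle behind Newton--Okounkov bodies \cite{LM09,KK12}.
Propositions \ref{rank} and \ref{local} therefore give $P(r)\le|\Sigma_r|$
whenever $W\not\equiv0$. Together with Lemma~\ref{count} below and
(\ref{asymp}) this proves the two inequalities of Theorem~\ref{main}. We record
some consequences of the theorem.

\begin{Corollary}
 For $M$ as in Theorem~\ref{main} and its twistor space $Z$:
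 $$
  \dim\mathrm{Iso}(M)\;\le\;(n+1)(n+3),\qquad\quad
  c_1(Z)^{2n+1}\;\le\;2\,(n+1)^{2n+1}\binom{2n+1}{n}.
 $$
 Equality in either estimate holds only for $\Gr_2(\C^{n+2})$.
\end{Corollary}

A compact 3--Sasakian manifold $S^{4n+3}$ is foliated by leaves of constant
curvature $1$, and the leaf space is a quaternionic K\"ahler orbifold $M$. The
generic leaf is $\Sp(1)$ or $\SO(3)$, and $W\equiv0$ if and only if $S$ has
constant curvature \cite{BGM94,BG08}. The ratio of $\vol(S)$ to the volume
$\omega_{4n+3}$ of the unit sphere is $v(M)/4^n$ in the first case and half of
this in the second.

\begin{Corollary}\label{sasaki}
 A compact 3--Sasakian manifold $S^{4n+3}$, $n\ge1$, of non--constant curvature
 satisfies
 $$ \vol(S)\;\le\;\frac1{4^n}\binom{2n+1}{n}\,\omega_{4n+3}. $$
 If the generic leaf is $\SO(3)$, then $\vol(S)$ is at most half of this number,
 with equality exactly for the homogeneous 3--Sasakian manifold over
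 $\Gr_2(\C^{n+2})$.
\end{Corollary}

We do not know whether the smaller bound also holds when the generic leaf is
$\Sp(1)$. In that case we obtain the optimal constant only up to a factor of at
most $2$, since Theorem~\ref{main} controls only the integral powers of $L$.

\section{The Grassmannian and the Circle Quotients}\label{examples}

The Hilbert polynomial and the volume of $\Gr_2(\C^{n+2})$ were computed in
\cite[Section 4]{SW04} and have the values stated in Theorem~\ref{main}. The
same polynomial counts the lattice points of $r\Delta$.

\begin{Lemma}\label{count}
 For all $r\ge1$:
 \begin{enumerate}
 \item[(i)] $|\Sigma_r|=\frac{n+2r+1}{n+1}\binom{n+r}{r}^2$;
 \item[(ii)] every point of $\Sigma_r$ is a sum of $r$ points of $\Sigma_1$;
 \item[(iii)] for $a\in\Sigma_r$ and $\one=(1,\dots,1)$ the point $a+\one$ lies
 in the interior of $(r+n+1)\Delta$.
 \end{enumerate}
\end{Lemma}

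\begin{proof}
(i) Given $(j,\alpha,\beta)\in\N^{2n+1}$ with $j\le m$, form two weakly increasing
rows. The first contains the numbers $1,2,\dots,n+2$ with multiplicities
$m-j,j,\alpha_1,\dots,\alpha_n$, and the second contains $3,\dots,n+2$ with
multiplicities $\beta_1,\dots,\beta_n$. The remaining inequalities
(\ref{polytope}) say precisely that the two rows form a semistandard Young
tableau. So $\Sigma_r$ is the set of tableaux with $2r$ boxes, at most two rows
and entries at most $n+2$ which have no $2$ in the second row. Without the last
condition their number is
$\dim\Sym^r\C^{n+2}\otimes\Sym^r\C^{n+2}$ by the Pieri rule. A tableau with a $2$
in the second row has first column $(1,2)$, and deleting this column is a
bijection onto all tableaux of this kind with $2r-2$ boxes. Thus
$$
 |\Sigma_r|\;=\;\binom{n+r+1}{r}^2-\binom{n+r}{r-1}^2
 \;=\;\frac{n+2r+1}{n+1}\binom{n+r}{r}^2 .
$$

(ii) Represent the point by the monomial $t_0^{m-j}t_1^jz^\alpha w^\beta$ of
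degree $2r$. By (\ref{polytope}) we can match, for $i=1,\dots,n$ in turn, every
factor $w_i$ with a factor not yet used among $t_0,t_1,z_1,\dots,z_{i-1}$. Pair
the remaining factors arbitrarily. Every pair represents a point of $\Sigma_1$.

(iii) Replacing $(a,r)$ by $(a+\one,r+n+1)$ increases $m$ by $2$. In each of the
inequalities (\ref{polytope}) the right hand side then grows by one more than
the left hand side, and all coordinates become positive.
\end{proof}

The real Grassmannians have volume $\frac4{n+2}\binom{2n+1}{n}$ by \cite{SW04},
far below the bound for large $n$. Singular orbifolds come much closer to it.
Let $S(p)$ be the 3--Sasakian reduction of the unit sphere in $\HH^{n+2}$ by the
circle with pairwise coprime odd weights $p_1,\dots,p_{n+2}$. It is a manifold
with $b_2=1$ and generic leaf $\SO(3)$ \cite{BGM94}, so its leaf space $M(p)$
satisfies the hypothesis of Theorem~\ref{main}. The volume formula of H.-U.~Yee
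\cite{Ye07} reads
$$
 v(M(p))\;=\;\frac{2^{2n+1}}{\pi}\int_{-\infty}^{\infty}
 \prod_{i=1}^{n+2}\frac1{1+p_i^2s^2}\;ds .
$$
The weights $(1,\dots,1)$ give the Grassmannian. For $p=(1,\dots,1,3)$ the
integrand is multiplied by $\frac{1+s^2}{1+9s^2}\ge1-8s^2$, and the mean of $s^2$
for the density $(1+s^2)^{-n-2}$ is $\frac1{2n+1}$. Hence
$$
 \Bigl(1-\frac8{2n+1}\Bigr)\binom{2n+1}{n}\;\le\;v(M(1,\dots,1,3))
 \;<\;\binom{2n+1}{n}.
$$
So the volume bound cannot be improved by a factor independent of $n$, even if
the Grassmannian is excluded as well.

\section{Twistor Sections and Their Leading Terms}\label{leading}

In this section we prove Proposition~\ref{local}. Semmelmann and Weingart filter
the solutions of (\ref{twistor}) by their order of vanishing at $x$. The leading
terms then solve the twistor equation of flat space. We use a weighted order of
vanishing instead, chosen so that the restriction of $W$ to a Lagrangian subspace
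survives in the equation for the leading term. The limit is modelled on the
hyperk\"ahler symmetric spaces which Alekseevsky and Cort\'es \cite{AC01}
associate with such a quartic, but we will not need this.

Write $H$, $E$ for the fibres at $x$. Choose $e_1\in U\subset E$ as in
Lemma~\ref{lagr} and a complement $U'$ of $U$, and denote the projection onto
$U'$ by a double prime. Consider the cubic map
$$ f:\;U\longrightarrow U',\qquad f(z)\;:=\;\tfrac16\,(W_{z,z}z)'' . $$
Since $U$ is isotropic, $\sigma(df_{e_1}(y),y')=\frac12Q_{e_1}(y,y')$ for
$y,y'\in U$, so $df_{e_1}$ is an isomorphism. Extend $e_1$ to a basis
$e_1,\dots,e_n$ of $U$, with coordinates $z_i$. On $U'$ use the coordinates $w_i$
for the basis $f(e_1)=\frac13df_{e_1}(e_1),\,df_{e_1}(e_2),\dots,df_{e_1}(e_n)$.
The components of $f$ then satisfy
\begin{equation}\label{normalf}
 f_i(z)\;\equiv\;z_1^2\,z_i\quad\bmod\;(z_2,\dots,z_n)^2 .
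\end{equation}
We will need the two derivations
$$
 D\;:=\;\sum_if_i(z)\,\frac{\partial}{\partial w_i},\qquad\qquad
 D_0\;:=\;\sum_iz_i\,\frac{\partial}{\partial w_i}.
$$

Next we construct the coordinates on $Z$. Use normal coordinates $\xi$ at $x$ and
trivialize the bundles by radial parallel transport. An Einstein metric is real
analytic in these coordinates \cite{DK81}. Fix $h_1,h_2\in H$ with
$\sigma(h_1,h_2)=1$ and let $o:=[h_1]\in Z$. A germ at $o$ of a holomorphic
section of $L^r$ is a function $\psi(\xi,h)$ which is analytic in $\xi$, and
holomorphic and homogeneous of degree $2r$ in $h$. It extends holomorphically to
small $\xi\in H\otimes E$. We put
$$
 \hat\psi(\tau,z,w)\;:=\;\psi\bigl(h_2\otimes(z+w),\;h_1+\tau h_2\bigr),
 \qquad z\in U,\ w\in U' .
$$
For $r=0$ this is a homomorphism $\mathcal{O}_{Z,o}\to\C\{\tau,z,w\}$. It is
bijective on cotangent spaces, because $h_2\otimes E$ and $\partial/\partial\tau$
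span a complement of the $(0,1)$--vectors at $o$. So there are holomorphic
coordinates $(\tau,z,w)$ on $Z$ in which it is the Taylor expansion. Since
$\psi\mapsto\hat\psi$ is multiplicative, $\nu(\psi)=\nu(\hat\psi)$ for every $r$.
If $\nabla\psi$ vanishes at $x$, then $\hat\psi$ has no terms linear in $(z,w)$.
This proves the last sentence of Proposition~\ref{local}.

Give the variables $\tau$, $z_i$, $w_i$ the weights $0$, $1$, $3$.

\begin{Lemma}\label{nilp}
 Let $\psi\in H^0(Z,L^r)$ be non--zero. Take the terms of lowest weight in
 $\hat\psi$, and among them those of lowest degree $l$ in $(z,w)$. Then
 $m:=2r-l\ge0$, and the sum of these terms has the form
 $$
  \sum_{j=0}^m\tau^j\,g_j(z,w)\qquad\text{with}\qquad D^{m+1}g_j=0 .
 $$
\end{Lemma}

\begin{proof}
By the Jacobi equation, the radially parallel vector field with value $Y$ at $x$
is $\partial_Y-\frac16\partial_{R(\xi,Y)\xi}+O(|\xi|^3)$. The connection form is
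$O(|\xi|)$. So (\ref{twistor}) becomes
\begin{equation}\label{expanded}
 \Bigl(\partial_{h\otimes e}-\tfrac16\,\partial_{R(\xi,\,h\otimes e)\xi}
 +O(|\xi|^3)\,\partial_\xi+O(|\xi|)\,\partial_h\Bigr)\,\psi(\xi,h)\;=\;0 .
\end{equation}
Split $\xi=\xi'+\xi''$ according to $H\otimes U\oplus H\otimes U'$, and give $h$,
$\xi'$, $\xi''$ the weights $0$, $1$, $3$. Let $\psi_0\ne0$ be the part of lowest
weight of the Taylor series of $\psi$. It is a polynomial, homogeneous of degree
$2r$ in $h$. Both error terms in (\ref{expanded}) have weight at least $0$, and
the curvature term has weight at least $-1$. Taking the lowest weight in
(\ref{expanded}), we find that $\psi_0$ is annihilated by
$$
 \partial_{h\otimes e}\quad(e\in U')\qquad\text{and}\qquad
 \partial_{h\otimes e}-\tfrac16\,\partial_{(R(\xi',\,h\otimes e)\xi')''}\quad(e\in U).
$$
Fix $h,p$ with $\sigma(h,p)=1$ and write $\xi=h\otimes(a+b)+p\otimes(z+c)$ with
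$a,z\in U$ and $b,c\in U'$. The first family of equations says that
$\psi_0(\xi,h)$ does not depend on $b$. As $U$ is isotropic, (\ref{curv}) gives
for $e\in U$
$$
 R(\xi',h\otimes e)\,\xi'\;=\;-\,h\otimes W_{z,e}a\;-\;p\otimes W_{z,z}e .
$$
So the second family says that $\psi_0(\xi,h)$ is unchanged under
$(a,c)\mapsto(a+e,\,c+\frac16(W_{z,z}e)'')$. Consequently
\begin{equation}\label{solve}
 \psi_0(\xi,h)\;=\;\Psi\bigl(h,p;\,z,\,c-\tfrac16(W_{z,z}a)''\bigr),
 \qquad\text{where}\quad \Psi(h,p;z,w):=\psi_0(p\otimes(z+w),h).
\end{equation}
We regard $\Psi$ as a polynomial in $(z,w)$ whose coefficients are regular
functions on $\SL_2(\C)=\{(h,p):\sigma(h,p)=1\}$. It is non--zero by
(\ref{solve}). Inserting $\xi=(p+th)\otimes(z+w)$ in (\ref{solve}) yields
$$ \Psi(h,p+th;\,z,w)\;=\;\Psi(h,p;\,z,w-tf(z)). $$
Thus $B\Psi=-D\Psi$, where $B$ is the derivative along $p\mapsto p+th$. This is
the raising operator of the right regular representation of $\SL_2(\C)$, and it
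commutes with $D$.

Let $\Psi_k$ be the part of $\Psi$ of degree $k$ in $(z,w)$. It has
$\mathfrak{sl}_2$--weight $2r-k$, and $B\Psi_{k+2}=-D\Psi_k$. For the smallest
$l$ with $\Psi_l\ne0$ we get $B\Psi_l=0$. Hence $m=2r-l\ge0$ and $\Psi_l$ is a
homogeneous polynomial of degree $m$ in $h$, independent of $p$. Moreover
$$ B^{m+2}\,\Psi_{l+2m+2}\;=\;(-D)^{m+1}B\,\Psi_l\;=\;0 . $$
The operator $B^{m+2}$ is injective on vectors of $\mathfrak{sl}_2$--weight
$-m-2$. So $\Psi_{l+2m+2}=0$, and therefore
$(-D)^{m+1}\Psi_l=B^{m+1}\Psi_{l+2m+2}=0$.

Finally, $\Psi_l$ does not vanish identically on the line $h=h_1+\tau h_2$, being
homogeneous in $h$. It follows that $\Psi(h_1+\tau h_2,h_2;z,w)$ is the part of
lowest weight of $\hat\psi$, and that the terms in question are
$\Psi_l(h_1+\tau h_2;z,w)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $\nu(\psi)=(j,\alpha,\beta)$. By the first two entries of (\ref{order}) and
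Lemma~\ref{nilp} we have $j\le m=2r-|\alpha|-|\beta|$, and $z^\alpha w^\beta$ is
the smallest monomial of a polynomial $g_j$ with $D^{m+1}g_j=0$. This polynomial
is homogeneous of degree $|\alpha|$ in $z$ and of degree $|\beta|$ in $w$.

Consider the degree in the pair of variables $(z_1,w_1)$. Its maximum on the
monomials of $g_j$ is $\gamma_1$. The operator $z_1^2D_0$ raises this degree by
exactly $2$, while $D-z_1^2D_0$ raises it by at most $1$ according to
(\ref{normalf}). So the part of $g_j$ of degree $\gamma_1$ is annihilated by
$z_1^{2m+2}D_0^{m+1}$, hence by $D_0^{m+1}$. Let $g$ be the part of $g_j$ which
has degree $\gamma_s$ in $(z_s,w_s)$ for every $s$. Since $D_0$ preserves all
these degrees, $D_0^{m+1}g=0$.

Now fix $i$ and put $D_i:=\sum_{s\le i}z_s\,\partial/\partial w_s$. By
(\ref{order}) the exponents $\beta_n,\beta_{n-1},\dots$ are successively maximal
in $g$. Passing to the leading coefficient in $w_n$, then in $w_{n-1}$ and so on,
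we see that the coefficient $g'$ of $\prod_{s>i}z_s^{\alpha_s}w_s^{\beta_s}$ in
$g$ is annihilated by $D_i^{m+1}$. The polynomial $g'$ has degree $\beta_i$ in
$w_i$ and is homogeneous of degree $\gamma_i$ in $(z_i,w_i)$, so it is divisible
by $z_i^{\alpha_i}$. The quotient is a non--zero element of the kernel of
$D_i^{m+1}$. It is homogeneous of degree $a=\alpha_1+\dots+\alpha_{i-1}$ in $z$
and of degree $b=\beta_1+\dots+\beta_i$ in $w$.

The operator $D_i$ is the raising operator of an action of $\mathfrak{sl}_2$ on
the polynomials in $z_1,\dots,z_i,w_1,\dots,w_i$, for which bidegree $(a,b)$ has
weight $a-b$. Thus $D_i^{m+1}$ is injective in this bidegree if $b-a\ge m+1$. We
conclude that $b\le m+a$, which is the $i$--th inequality in (\ref{polytope}).
\end{proof}

\section{Adjoint Sections and the Case of Equality}\label{equality}

Equality of volumes gives only asymptotic information about $H^0(Z,L^r)$. The
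following lemma, which has nothing to do with quaternionic geometry, turns it
into information about each $r$. Its proof combines two familiar ideas, the
degeneration by a weight vector as in \cite{An13} and $L^2$--extension in a
family as in \cite{BL16}. Variants of it may well be known to experts.

We use the Ohsawa--Takegoshi theorem \cite{OT87} in the following form. Let
$\mathcal{V}$ be a Stein manifold of dimension $N+1$, let $\phi$ be
plurisubharmonic, and let $t$ be a bounded holomorphic function with $dt\ne0$ on
$\mathcal{V}_0=\{t=0\}$. For every holomorphic $N$--form $\eta$ on
$\mathcal{V}_0$ which is square integrable with weight $e^{-\phi}$ there is a
holomorphic $(N+1)$--form on $\mathcal{V}$, square integrable with weight
$e^{-\phi}$, which equals $\eta\wedge dt$ along $\mathcal{V}_0$.

Let $Y$ be a projective complex orbifold of dimension $N$ with holomorphic
coordinates $y_1,\dots,y_N$ centred at a regular point $o$. Order $\N^N$ totally
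by comparing the values of integral linear forms $\ell_1,\dots,\ell_q$
lexicographically, and assume that $0$ is the smallest element. As before $\nu$
denotes the smallest exponent in a Taylor series.

\begin{Lemma}\label{adjoint}
 Let $A$ be an orbifold line bundle on $Y$ and let $s_1,\dots,s_d$ be non--zero
 holomorphic sections of $A^k$, $k\ge1$. If $a\in\N^N$ and $a+\one$ is an
 interior point of the convex hull of the points $\nu(s_i)/k$, then there is a
 section $s\in H^0(Y,K_Y\otimes A)$ with $\nu(s)=a$.
\end{Lemma}

\begin{proof}
Let $F$ be the finite set consisting of $0$, the $\nu(s_i)$ and all values of
$\nu$ on $H^0(Y,K_Y\otimes A)$. There are positive integers
$\omega_1,\dots,\omega_N$ such that $\omega\cdot c>\omega\cdot b$ whenever
$b\in F$ and $c$ is larger than $b$. Indeed, by Dickson's lemma the set of these
$c$ is a finite union of translates of $\N^N$. So only finitely many inequalities
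are needed, and $\omega=\sum T^{q-i}\ell_i$ satisfies them for large $T$. Give
$y_i$ the weight $\omega_i$. For each of the sections under consideration the
part of lowest weight is then a multiple of $y^{\nu}$. It suffices to construct
a section of $K_Y\otimes A$ whose part of lowest weight is $y^a$.

Parts of lowest weight do not change if we alter the $y_i$ by terms of order
greater than $\max\omega_i$. We may therefore assume that the $y_i$ are regular
functions on an affine Zariski neighbourhood $V$ of $o$. After shrinking $V$, it
consists of regular points, $A$ is trivial on $V$, the map $y:V\to\C^N$ is
\'etale, and $y^{-1}(0)=\{o\}$. Put
$$
 \mathcal{V}\;:=\;\{\,(v,u,t)\in V\times\C^N\times\C\;:\;|t|<1,\ \
 y_i(v)=t^{\omega_i}u_i\ \text{ for all }i\,\}.
$$
This is a Stein manifold on which $(u,t)$ are local coordinates everywhere. Its
fibre $\mathcal{V}_0$ is $\C^N$, and the complement of this fibre is the product
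of $V$ with the punctured disc. The functions
$S_i:=t^{-\omega\cdot\nu(s_i)}s_i(v)$ are holomorphic on $\mathcal{V}$ and
restrict to non--zero multiples of $u^{\nu(s_i)}$ on $\mathcal{V}_0$. Let
$\phi:=\frac1k\log\sum|S_i|^2$. In the variables $\theta_i=\log|u_i|$ the
integral $\int_{\C^N}|u^a|^2e^{-\phi}$ is bounded by a multiple of
$$
 \int_{\R^N}\exp\Bigl(2\,(a+\one)\cdot\theta
 -\tfrac2k\,\max_i\,\nu(s_i)\cdot\theta\Bigr)\,d\theta ,
$$
which is finite by the hypothesis on $a+\one$. Hence there is a holomorphic
function $G$ on $\mathcal{V}$ with $G=u^a$ on $\mathcal{V}_0$ such that
$G\,du\wedge dt$ is square integrable with weight $e^{-\phi}$.

Expand $G$ for $t\neq0$ in a Laurent series in $t$ with coefficients in
$\mathcal{O}(V)$, and let $g$ be the coefficient of $t^{-\omega\cdot a}$. Near
the point $(o,0,0)$ we have
$G=\sum G_{c,i}\,u^ct^i=\sum G_{c,i}\,y^c\,t^{i-\omega\cdot c}$ with $i\ge0$.
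Therefore $g=y^a+\text{terms of higher weight}$. On the annulus
$\frac13<|t|<\frac23$ all powers of $|t|$ are bounded above and below, so the
Cauchy formula gives
$$ \int_V|g|^2\,\Bigl(\sum|s_i|^2\Bigr)^{-1/k}\,|dy|^2\;<\;\infty . $$
The weight defines a singular metric on $A$ which is bounded below by a smooth
metric. So the $A$--valued form $g\,dy$ is locally square integrable in every
uniformizing chart of $Y$. It extends across the analytic set $Y\setminus V$ to
the required section.
\end{proof}

\begin{proof}[Proof of the case of equality in Theorem~\ref{main}]
Fix $x$ and the coordinates of Proposition~\ref{local}, and let
$\Lambda_r\subset\Sigma_r$ be the set of values of $\nu$ on $H^0(Z,L^r)$. If
equality holds for one $r\ge1$, then $\Lambda_r=\Sigma_r$. Taking products of
sections and using Lemma~\ref{count}(ii), we get equality for all multiples of
$r$. So in either case $v(M)=\binom{2n+1}{n}$.

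It follows that $\bigcup_{r\ge1}\frac1r\Lambda_r$ is dense in $\Delta$. Otherwise it
would miss an open ball in $\Delta$, and $|\Sigma_r|-P(r)$ would grow like
$r^{2n+1}$, contrary to (\ref{asymp}).

Let $a\in\Sigma_1$. By Lemma~\ref{count}(iii) the point $(a+\one)/(n+2)$ is
interior to $\Delta$, hence interior to the convex hull of finitely many points
$\nu(\psi_i)/r_i$ with $\psi_i\in H^0(Z,L^{r_i})$. Suitable powers of the
$\psi_i$ are sections of one and the same power of $A:=L^{n+2}$. Since
$K_Z\otimes A\cong L$, Lemma~\ref{adjoint} shows that $a\in\Lambda_1$. Thus
$\Lambda_1=\Sigma_1$ and $P(1)=(n+1)(n+3)$.

The set $\Sigma_1$ contains $4n$ points with $|\alpha|+|\beta|=1$, namely the
exponents of $z_i$, $w_i$, $\tau z_i$ and $\tau w_i$. By
Proposition~\ref{local} none of them is attained by a section with
$\nabla\psi=0$ at $x$. The Killing fields vanishing at $x$ therefore have
codimension at least $4n$, which means that the Killing fields span $T_xM$. So
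the group generated by their flows has an open orbit. As the group acts by
isometries, this orbit contains a ball of fixed radius around each of its points
and is closed. Hence $M$ is homogeneous, and in particular all its points are
regular.

A compact homogeneous quaternionic K\"ahler manifold of positive scalar curvature
is a Wolf space. This is due to Alekseevskii \cite{Al68} for $n\ge2$, and it
follows from \cite{Hi81,FK82} for $n=1$. It remains to compare the dimension of
the isometry group with $(n+1)(n+3)$. The space $\HH P^n$ is excluded by
hypothesis. For $\Gr_4(\R^{n+4})$ the dimension $\frac12(n+3)(n+4)$ has this
value only if $n=2$, and $\Gr_4(\R^6)=\Gr_2(\C^4)$. The exceptional Wolf spaces
have $n=2,7,10,16,28$, and their groups have dimensions $14,52,78,133,248$
instead of $15,80,143,323,899$. Therefore $M$ is homothetic to
$\Gr_2(\C^{n+2})$.
\end{proof}

\begin{thebibliography}{DGLS26}

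\bibitem[Al68]{Al68}
 \textit{Alekseevskii, D. V.}, Compact quaternion spaces.
 Funct. Anal. Appl. \textbf{2} (1968), 106--114.

\bibitem[AC01]{AC01}
 \textit{Alekseevsky, D. V. and Cort\'es, V.}, Classification of indefinite
 hyper--K\"ahler symmetric spaces. Asian J. Math. \textbf{5} (2001), 663--684.

\bibitem[An13]{An13}
 \textit{Anderson, D.}, Okounkov bodies and toric degenerations.
 Math. Ann. \textbf{356} (2013), 1183--1202.

\bibitem[Ba57]{Ba57}
 \textit{Baily, W. L.}, On the imbedding of $V$--manifolds in projective space.
 Amer. J. Math. \textbf{79} (1957), 403--430.

\bibitem[Be66]{Be66}
 \textit{Berger, M.}, Trois remarques sur les vari\'et\'es riemanniennes \`a
 courbure positive. C. R. Acad. Sci. Paris \textbf{263} (1966), 76--78.

\bibitem[BL16]{BL16}
 \textit{Berndtsson, B. and Lempert, L.}, A proof of the Ohsawa--Takegoshi
 theorem with sharp estimates. J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

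\bibitem[BG08]{BG08}
 \textit{Boyer, C. P. and Galicki, K.}, Sasakian Geometry.
 Oxford University Press, 2008.

\bibitem[BGM94]{BGM94}
 \textit{Boyer, C. P., Galicki, K. and Mann, B. M.}, The geometry and topology
 of 3--Sasakian manifolds. J. Reine Angew. Math. \textbf{455} (1994), 183--220.

\bibitem[DGLS26]{DGLS26}
 \textit{Daura Serrano, J., Gohr, A., Lawn, M.-A. and Schedler, T.}, The
 LeBrun--Salamon conjecture is true in dimensions up to 56. arXiv:2610.06336.

\bibitem[DK81]{DK81}
 \textit{DeTurck, D. and Kazdan, J.}, Some regularity theorems in Riemannian
 geometry. Ann. Sci. \'Ec. Norm. Sup. \textbf{14} (1981), 249--260.

\bibitem[FK82]{FK82}
 \textit{Friedrich, T. and Kurke, H.}, Compact four--dimensional self--dual
 Einstein manifolds with positive scalar curvature.
 Math. Nachr. \textbf{106} (1982), 271--299.

\bibitem[Fu26]{Fu26}
 \textit{Fu, B.}, The classification of Fano contact manifolds revisited.
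 arXiv:2611.01423.

\bibitem[Fj18]{Fj18}
 \textit{Fujita, K.}, Optimal bounds for the volumes of K\"ahler--Einstein Fano
 manifolds. Amer. J. Math. \textbf{140} (2018), 391--414.

\bibitem[GL88]{GL88}
 \textit{Galicki, K. and Lawson, H. B.}, Quaternionic reduction and quaternionic
 orbifolds. Math. Ann. \textbf{282} (1988), 1--21.

\bibitem[GN1876]{GN76}
 \textit{Gordan, P. and Noether, M.}, Ueber die algebraischen Formen, deren
 Hesse'sche Determinante identisch verschwindet.
 Math. Ann. \textbf{10} (1876), 547--568.

\bibitem[Hi81]{Hi81}
 \textit{Hitchin, N. J.}, K\"ahlerian twistor spaces.
 Proc. London Math. Soc. \textbf{43} (1981), 133--150.

\bibitem[HLW26]{HLW26}
 \textit{Hu, Z., Liu, K. and Wan, X.}, Transverse rational curves and the
 LeBrun--Salamon conjecture. arXiv:2610.10410.

\bibitem[KK12]{KK12}
 \textit{Kaveh, K. and Khovanskii, A. G.}, Newton--Okounkov bodies, semigroups of
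 integral points, graded algebras and intersection theory.
 Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[Ka79]{Ka79}
 \textit{Kawasaki, T.}, The Riemann--Roch theorem for complex $V$--manifolds.
 Osaka J. Math. \textbf{16} (1979), 151--159.

\bibitem[KSW99]{KSW99}
 \textit{Kramer, W., Semmelmann, U. and Weingart, G.}, Eigenvalue estimates for
 the Dirac operator on quaternionic K\"ahler manifolds.
 Math. Z. \textbf{230} (1999), 727--751.

\bibitem[LM09]{LM09}
 \textit{Lazarsfeld, R. and Musta\c{t}\u{a}, M.}, Convex bodies associated to
 linear series. Ann. Sci. \'Ec. Norm. Sup. \textbf{42} (2009), 783--835.

\bibitem[LS94]{LS94}
 \textit{LeBrun, C. and Salamon, S.}, Strong rigidity of positive
 quaternion--K\"ahler manifolds. Invent. Math. \textbf{118} (1994), 109--132.

\bibitem[LM25]{LM25}
 \textit{Li, C. and Miao, M.}, On the volume of K--semistable Fano manifolds.
 Preprint (2025).

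\bibitem[Li18]{Li18}
 \textit{Liu, Y.}, The volume of singular K\"ahler--Einstein Fano varieties.
 Compos. Math. \textbf{154} (2018), 1131--1158.

\bibitem[LZ26]{LZ26}
 \textit{Lyu, K. and Zhang, K.}, Quantized volume comparison for Fano manifolds,
 II. arXiv:2608.17397.

\bibitem[OT87]{OT87}
 \textit{Ohsawa, T. and Takegoshi, K.}, On the extension of $L^2$ holomorphic
 functions. Math. Z. \textbf{195} (1987), 197--204.

\bibitem[Op26]{Op26}
 \textit{OpenAI}, Contact Fano manifolds and the LeBrun--Salamon conjecture.
 Preprint (2026), github.com/openai/math.

\bibitem[Sa82]{Sa82}
 \textit{Salamon, S. M.}, Quaternionic K\"ahler manifolds.
 Invent. Math. \textbf{67} (1982), 143--171.

\bibitem[SW04]{SW04}
 \textit{Semmelmann, U. and Weingart, G.}, An upper bound for a Hilbert
 polynomial on quaternionic K\"ahler manifolds.
 J. Geom. Anal. \textbf{14} (2004), 151--170; arXiv:math/0208079.

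\bibitem[Th80]{Th80}
 \textit{Thurston, W. P.}, The geometry and topology of three--manifolds.
 Lecture notes, Princeton University, 1980.

\bibitem[Ye07]{Ye07}
 \textit{Yee, H.-U.}, AdS/CFT with tri--Sasakian manifolds.
 Nuclear Phys. B \textbf{774} (2007), 232--255; arXiv:hep-th/0612002.

\end{thebibliography}
\end{document}
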